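# A short proof that competitive auctions can be made perfectly consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Wan and Zhang proved that a truthful auction can extract the full optimal welfare when given correct predictions of the bidders' values, while remaining constant-competitive when the predictions are wrong. Their theorem covers digital goods, limited supply, symmetric downward-closed constraints and random-order online auctions. We give a short proof. One construction, analysed in two cases, handles every offline environment, and a brief separate argument handles the online one. In each setting a competitive ratio $\alpha$ without predictions becomes a robustness ratio of at most $\alpha+2$. For downward-closed environments the previous bound was $\alpha+7$.

## 1. Setting and results

### Auctions

There are $n\ge2$ bidders with private values $v\in[0,\infty)^n$ and public predictions $h\in[0,\infty)^n$. Bidder $i$ is *mispredicted* if $v_i\ne h_i$.

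The feasible allocations form a compact downward-closed set $X\subseteq[0,1]^n$. Digital goods correspond to $X=[0,1]^n$, and a supply of $\ell$ units adds the constraint $\sum_i x_i\le\ell$. As in [LWZ], we assume that $X$ contains the unit vectors. For symmetric $X\neq\{0\}$ this is only a normalisation: dividing $X$ by $\max_{x\in X}x_1$ scales all revenues and benchmarks equally.

We use Myerson's lemma [My]. An allocation rule $b\mapsto x(b)\in X$ can be implemented truthfully if and only if it is *monotone*, meaning that each $x_i(b)$ is nondecreasing in the bid $b_i$. With individual rationality and nonnegative payments, bidder $i$ then pays
$$
b_i\,x_i(b)-\int_0^{b_i}x_i(z,b_{-i})\,dz. \tag{1}
$$
A randomised truthful auction is a distribution over such auctions. We write $M(v)$ for the expected revenue of an auction $M$ on values $v$. Put
$$
\mathrm{OPT}(v)=\max_{x\in X}\sum_i x_iv_i .
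$$
The auction is *$\alpha$-competitive* against a benchmark $f$ if $M(v)\ge f(v)/\alpha$ for all $v$. An auction that uses $h$ is *$\alpha$-robust* if this holds for every $h$. It is *perfectly consistent* if it earns $\mathrm{OPT}(v)$ whenever $v=h$.

In the *online* setting, digital goods are sold to bidders who arrive in uniformly random order. When bidder $i$ arrives, the seller learns $h_i$, posts a price, and then sees the bid. The bidder buys if the bid is at least the price. Every such auction is truthful.

### Benchmarks

Let $v_{(1)}\ge\dots\ge v_{(n)}$ be the sorted values. The benchmarks are as follows.

- For digital goods, offline or online: $\mathcal F^{(2)}(v)=\max_{k\ge2}k\,v_{(k)}$ and $\mathrm{maxV}(v)=\max_{k\ge2}(k-1)\,v_{(k)}$.
- For $\ell$ units: $\mathcal F^{(2,\ell)}(v)=\max_{2\le k\le\ell}k\,v_{(k)}$.
- For any symmetric convex $X$, including limited supply: the envy-free benchmark of Hartline and Yan [HY],
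$$
\mathrm{EFO}^{(2)}(v)=\max_{x\in X,\ x_1\ge\dots\ge x_n}\ \sum_i\sum_{k\ge i}u_k\,(x_k-x_{k+1}),
$$
where $u=(v_{(2)},v_{(2)},v_{(3)},\dots,v_{(n)})$ and $x_{n+1}=0$.

An empty maximum is $0$.

### The theorem

**Main Theorem.** *In every row of the table there is a truthful, perfectly consistent auction with the robustness ratio in the last column.*

| Environment | Benchmark | Known ratio $\alpha$ without predictions | Robustness in [LWZ] | Robustness here |
|---|---|---|---|---|
| Digital goods | $\mathcal F^{(2)}$ | 2.42 [CGL14, Thm. 2] | 4.42 | $\alpha+2=4.42$ |
| Digital goods | maxV | $e-1$ [CGL14, Thm. 2] | $e+1$ | $\alpha+1=e$ |
| $\ell$ units | $\mathcal F^{(2,\ell)}$ | 2.42 [G+, CGL14] | 4.42 | $\alpha+2=4.42$ |
| $\ell$ units | $\mathrm{EFO}^{(2)}$ | 3.42 [CGL15, §2] | 5.42 | $\alpha+2=5.42$ |
| Symmetric downward-closed | $\mathrm{EFO}^{(2)}$ | 6.5 [CGL15, §3] | 13.5 | $\alpha+2=8.5$ |
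| Online | $\mathcal F^{(2)}$ | 4.12 [CGL15, §4] | 8.84 | $\alpha+2=6.12$ |
| Online | maxV | 2.42 [CGL15, §4.1] | $2e+2$ | $\alpha+1=3.42$ |

The decimals are the approximations customary in these sources. The increments $+1$ and $+2$ are exact.

Each entry of the third column cites a truthful $\alpha$-competitive auction that uses no predictions. These auctions and Myerson's lemma are the only outside results we need. The original proof also takes prediction-free auctions as its input.

### Previous work and what is new

With the ratios of the fourth column, this is the main theorem of Lu, Wan and Zhang [LWZ, Theorem 1 and Table 1]. I know of no other proof and no later improvement. The recent paper [PSSS] studies a different model, in which only a single price is predicted.

The proof in [LWZ] treats the three offline environments separately. For limited supply it needs a structural property of the prediction-free auction. For downward-closed environments it mixes three auctions and distinguishes zero, one, two and at least three mispredictions. That argument uses:

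- subadditivity of envy-free revenue;
- a bidder-deletion lemma, proved through concave envelopes and virtual values;
- a restricted Vickrey auction with its own tie-breaking and feasibility analysis.

The proof below needs none of these. Its new offline step is a *damping* rule that makes an arbitrary prediction-free auction compatible with the predicted optimum. A single inequality, (4), pays for the revenue lost by damping. The reduction uses neither symmetry nor convexity of $X$. The new online step is to show the prediction-free auction only the mispredicted bids.

I keep two ideas from [LWZ]. One is to charge bidder $i$ the predicted price when all *other* bids match their predictions. The other is to mix the result with a second perfectly consistent auction. Our auction $P$ is their "discard-and-limit" auction, described directly, and for digital goods our whole construction reduces to theirs. Mixing in proportion to competitive ratios comes from [CGL15]. The lower bound and the error-tolerant variants in [LWZ] are separate results, which I do not revisit.

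## 2. All offline environments

Define the optimal welfare without bidder $j$, and its minimum over $j$:
$$
\mathrm{OPT}_{-j}(v)=\max_{x\in X}\sum_{k\ne j}x_kv_k,\qquad G(v)=\min_j\mathrm{OPT}_{-j}(v).
$$

**Lemma 1.** *In their respective environments, $\mathcal F^{(2)}$, $\mathcal F^{(2,\ell)}$ and $\mathrm{EFO}^{(2)}$ are at most $2G$, and $\mathrm{maxV}\le G$.*

*Proof.* Label the bidders so that $v_1\ge\dots\ge v_n$, and let $u=(v_2,v_2,v_3,\dots,v_n)$. Each of the first three benchmarks is the revenue from a feasible allocation $x$ in which each bidder $i$ pays at most $u_ix_i$. For $\mathrm{EFO}^{(2)}$ this is because $\sum_{k\ge i}u_k(x_k-x_{k+1})\le u_ix_i$. So each is at most $\mathrm{OPT}(u)$. For every $j$,
$$
\mathrm{OPT}(u)\le v_2+\mathrm{OPT}_{-j}(v)\le2\,\mathrm{OPT}_{-j}(v),
$$
since one of bidders $1,2$ differs from $j$ and can be served alone. Finally, for digital goods, $(k-1)v_k\le v_2+\dots+v_n=G(v)$. ∎

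The five offline rows now follow from the next theorem, with $\beta=2$ or $\beta=1$.

**Theorem 2.** *Let $M$ be a truthful auction that is $\alpha$-competitive against a benchmark $f\le\beta G$. Then there is a truthful, perfectly consistent auction that is $(\alpha+\beta)$-robust against $f$.*

*Proof.* Fix $h$. We construct two truthful, perfectly consistent auctions $P$ and $A$, and mix them.

**The auction $P$.** For each set $S$ of bidders, fix an allocation $a^S$ that maximises $\sum_i x_ih_i$ among the $x\in X$ supported on $S$. Let $a=a^{\{1,\dots,n\}}$ be the predicted optimum. On bids $b$, the auction $P$ allocates $a^S$ for $S=\{i:b_i\ge h_i\}$.

As a function of $b_i$, bidder $i$'s allocation is zero below $h_i$ and constant from $h_i$ on. So $P$ is truthful and charges $h_i$ per unit of allocation. Hence $P(h)=\mathrm{OPT}(h)$, and by downward closure
$$
P(v)\ge\mathrm{OPT}_{-i}(h)\quad\text{whenever } v_k\ge h_k\text{ for all }k\ne i. \tag{2}
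$$

**The auction $A$.** Draw the random coins of $M$, and let $y$ be the resulting monotone allocation rule. Call bidder $i$ *damped* at $b$ if

> $b_i\le h_i$, some other bidder $j$ has $b_j>h_j$, and $b_k=h_k$ for all $k\notin\{i,j\}$.

Put $s_i(b)=a_i$ if $i$ is damped, and $s_i(b)=1$ otherwise. The auction $A$ allocates
$$
x_i(b)=\begin{cases}
a_i\cdot\mathbf 1[b_i\ge h_i]&\text{if } b_{-i}=h_{-i},\\
s_i(b)\,y_i(b)&\text{otherwise,}
\end{cases}
$$
and charges the payments (1). The purpose of damping is to leave room for $j$ to receive $a_j$ when $j$ alone deviates upward from $h$.

*$A$ is truthful.* Which line applies to $i$ does not depend on $b_i$. The first line is nondecreasing in $b_i$. So is the second, because both of its factors are nonnegative and nondecreasing in $b_i$.

*$A$ is feasible.* If nobody receives a positive amount from the first line, then $x(b)\le y(b)$. Otherwise some $j$ has $b_{-j}=h_{-j}$ and $b_j\ge h_j$, and receives $a_j$. Then either $b=h$, or every other bidder is damped. In both cases $x(b)\le a$.

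*$A$ is perfectly consistent.* At $b=h$, each bidder $i$ receives $a_i$ and pays $a_ih_i$.

**Revenue.** We claim that for every $v$ there is a $t\in[0,1]$ with
$$
A(v)\ge t\,M(v)\qquad\text{and}\qquad P(v)\ge(1-t)\,G(v). \tag{3}
$$

*Case 1: at most one bidder is mispredicted.* Choose $j$ with $v_{-j}=h_{-j}$. By (2),
$$
P(v)\ge\mathrm{OPT}_{-j}(h)=\mathrm{OPT}_{-j}(v)\ge G(v).
$$
Take $t=0$.

*Case 2: at least two bidders are mispredicted.* Take $t=\min_i s_i(v)$, which does not depend on the coins of $M$. Every bidder $i$ has $v_{-i}\ne h_{-i}$, so the second line applies to $i$ whatever $i$ bids. Since $s_i(z,v_{-i})\le s_i(v)$ for $z\le v_i$, formula (1) shows that $i$ pays at least
$$
s_i(v)\Big(v_i\,y_i(v)-\int_0^{v_i}y_i(z,v_{-i})\,dz\Big).
$$
The bracket is $i$'s payment in $M$, which is nonnegative. Summing over bidders and averaging over the coins gives $A(v)\ge tM(v)$.

If $t=1$, this proves (3). Otherwise $t=a_i$ for some damped bidder $i$. Let $j$ be the bidder with $v_j>h_j$. Then
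$$
P(v)\ \ge\ \sum_{k\ne i}a_kh_k\ =\ \mathrm{OPT}(h)-t\,h_i\ \ge\ (1-t)\,\mathrm{OPT}(h)\ \ge\ (1-t)\,\mathrm{OPT}_{-j}(v). \tag{4}
$$
The first inequality follows from (2), since $v_k\ge h_k$ for all $k\ne i$. The second holds because $i$ can be served alone, so $h_i\le\mathrm{OPT}(h)$. The third holds because $v_k\le h_k$ for all $k\ne j$. This proves (3).

**The mixture.** Run $A$ with probability $\alpha/(\alpha+\beta)$, and $P$ otherwise. The result is truthful and perfectly consistent. By (3), its revenue is
$$
\frac{\alpha A(v)+\beta P(v)}{\alpha+\beta}\ \ge\ \frac{t f(v)+(1-t)f(v)}{\alpha+\beta}\ =\ \frac{f(v)}{\alpha+\beta}.\qquad ∎
$$

**Remark.** For digital goods and limited supply, take each $a^S$ to be a 0/1 vector, serving the members of $S$ with the highest predictions. If $M$ has 0/1 allocations, then so do $A$ and $P$. No rounding is needed, and the supply constraint holds on every run.

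## 3. Online auctions

The online auctions cited in the table are *sampling auctions*, a form introduced by Koutsoupias and Pierrakos [KP]. A sampling auction sells nothing to the first arrival. For $m\ge2$, it offers the $m$-th arrival the price that a fixed truthful $m$-bidder auction would offer given the earlier $m-1$ bids. Thus its prices depend only on the earlier bids and its own coins, and not on $n$. The cited ratios hold for every number of bidders.

**Theorem 3.** *Let $(f,\beta)$ be $(\mathcal F^{(2)},2)$ or $(\mathrm{maxV},1)$. Let $M$ be a sampling auction that is $\alpha$-competitive against $f$ for every number of bidders. Then there is a perfectly consistent online auction that is $(\alpha+\beta)$-robust against $f$.*

*Proof.* Let $P$ offer every bidder $i$ the price $h_i$. Let $A$ do the same until it has seen a bid that differs from its prediction. From then on, $A$ offers the price that $M$ would offer if the earlier *mispredicted* bids were its entire history. Both auctions earn $\sum_i v_i$ when $v=h$.

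Let $W$ be the set of mispredicted bidders, and $v_W$ their values. The members of $W$ arrive in uniformly random relative order. In $A$, each of them except the first gets exactly the price it would get if $M$ were run on $W$ alone. Since $M$ earns nothing from the first,
$$
\alpha A(v)\ge\alpha M(v_W)\ge f(v_W).
$$

Choose $k\ge2$ attaining the maximum in $f(v)$, and put $p=v_{(k)}$. Let $w$ be the number of mispredicted bidders among the $k$ highest. The other $k-w$ pay their values in $P$, so $P(v)\ge(k-w)p$.

- If $f=\mathrm{maxV}$, then $f(v)=(w-1)p+(k-w)p\le f(v_W)+P(v)$.
- If $f=\mathcal F^{(2)}$ and $w\ge2$, then $f(v)=wp+(k-w)p\le f(v_W)+P(v)$.
- If $f=\mathcal F^{(2)}$ and $w\le1$, then $f(v)=kp\le2(k-w)p\le2P(v)$.

In every case $f(v)\le\alpha A(v)+\beta P(v)$. Run $A$ with probability $\alpha/(\alpha+\beta)$, and $P$ otherwise. ∎

This gives the last two rows of the table and completes the proof of the Main Theorem.

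**Remark.** The online ratios of [LWZ] can be beaten without the auctions of [CGL15]. The earlier sampling auction of [KP], built from the offline auction of [CGL14], is 4.84-competitive against $\mathcal F^{(2)}$, and hence against $\mathrm{maxV}\le\mathcal F^{(2)}$. With it, Theorem 3 already gives 6.84 and 5.84, compared with 8.84 and $2e+2\approx7.44$.
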